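\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\wt}{wt}
\newcommand{\sQSym}{\mathrm{sQSym}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The antipode of quasisymmetric functions in superspace: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fishel, Gatica, Lapointe and Pinto showed that the antipode of the quasisymmetric functions in superspace is compatible with concatenation and near concatenation. We prove their theorem directly from the definition of the antipode, by cutting a chain of inequalities in two. We also recover their rules for the antipode and the product of fundamental quasisymmetric functions in superspace.
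\end{abstract}

\maketitle

\section{Introduction}

In superspace, each commuting variable $x_i$ is paired with an anticommuting variable $\theta_i$. The quasisymmetric functions in these pairs of variables form a Hopf superalgebra $\sQSym$, introduced by Fishel, Lapointe and Pinto \cite{FLP}. Its fundamental basis $L_\alpha$, which extends that of Gessel \cite{Ge}, was studied by Fishel, Gatica, Lapointe and Pinto \cite{FGLP}. Their computation of the antipode $S$ on this basis rests on two operations, concatenation $\bullet$ and near concatenation $\odot$, and on the compatibility theorem \cite[Theorem 5.3]{FGLP}: if $F$ and $G$ have fermionic degrees $m_F$ and $m_G$, then
\[
S(F\bullet G)=(-1)^{m_Fm_G}\bigl(S(G)\bullet S(F)+S(G)\odot S(F)\bigr),
\qquad
S(F\odot G)=(-1)^{m_Fm_G-1}S(G)\odot S(F).
\]
The purpose of this note is to give a short and self-contained proof of this theorem.

The proof in \cite{FGLP}, the only one we know of, starts from the expansion of $S(M_\alpha)$ over an order on dotted compositions \cite[Proposition 5.10]{FLP}. Each identity then requires an induction on the length of $\alpha$, with a bijection for the base case and a separate computation of signs when the first part is dotted. We work with the power series themselves. The antipode turns the conditions $i_1<\cdots<i_l$ defining $M_\alpha$ into $i_1\geq\cdots\geq i_l$, while $\bullet$ and $\odot$ select from an ordinary product the terms in which two particular indices satisfy $<$ and $=$ respectively. The theorem then comes down to splitting one inequality $\geq$ into $>$ and $=$. The order, the bijections and the two inductions disappear, and the sign $(-1)^{m_Fm_G}$ comes from commuting two monomials. The formula for $S(M_\alpha)$ need not be quoted either, since in this form it follows from a telescoping sum.

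For commuting variables the ingredients are known. The formula for $S(M_\alpha)$ is due to Malvenuto and Reutenauer \cite{MR} and to Ehrenborg \cite{Eh}, and the telescoping argument is a classical way of relating nested sums with strict and weak inequalities. The idea of restricting a product of monomials according to their extreme indices is taken from Grinberg \cite[Section 3]{Gr}, one of whose operations is $\bullet+\odot$. To our recollection, the strict version and the fact that the antipode exchanges the two are also noted in that paper. Closest to our argument is that of Dimakis and M\"uller-Hoissen \cite[Proposition 6.1]{DMH}, who use sums with weak inequalities to show that the antipode reverses a related family of products; see also \cite{HI} for quasi-shuffle algebras. What we add is the observation that these ideas apply in superspace with no extra work, provided that the factors of a monomial are kept in the order of the parts of $\alpha$ rather than sorted by their indices.

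Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:antipode} the entire proof of the compatibility theorem (Theorem~\ref{thm:main}). The last two sections are complements. In Section~\ref{sec:fund}, we deduce the algorithm of \cite{FGLP} for $S(L_\alpha)$. In Section~\ref{sec:prod}, we show that working with the series also shortens the other long proof in \cite{FGLP}, that of the rule for $L_\alpha L_\beta$. The argument there adapts the usual one for $P$-partitions of two chains \cite{St,Ge}. Another route to a product rule, through noncommuting variables, was recently found by Arcis, Gonz\'alez and M\'arquez \cite{AGM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monomial quasisymmetric functions in superspace}
We work with formal power series of bounded degree over $\mathbb Q$ in $x_1,x_2,\ldots$ and $\theta_1,\theta_2,\ldots$, where the $x_i$ are central and $\theta_i\theta_j=-\theta_j\theta_i$. In particular $\theta_i^2=0$.

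\begin{definition}
A \textbf{dotted composition} is a finite, possibly empty, sequence $\alpha=(\alpha_1,\ldots,\alpha_l)$ of \textbf{parts} taken from $\{1,2,\ldots\}\cup\{\dot0,\dot1,\ldots\}$. Its \textbf{fermionic degree} $m_\alpha$ is its number of dotted parts. Two parts that are not both dotted are added as integers, and the sum is dotted if one of them is.
\end{definition}

For an integer $n\geq 0$, let $z_i^{n}=x_i^n$ and $z_i^{\dot n}=\theta_ix_i^n$. For any sequence $\bi=(i_1,\ldots,i_l)$ of positive integers, let
\[
z_{\bi}^\alpha=z_{i_1}^{\alpha_1}z_{i_2}^{\alpha_2}\cdots z_{i_l}^{\alpha_l},
\]
with the factors in this order. The commutation relations give
\begin{equation}\label{eq:merge}
z_i^az_i^b=\begin{cases}0&\text{if the parts $a$ and $b$ are both dotted,}\\ z_i^{a+b}&\text{otherwise,}\end{cases}
\end{equation}
and
\begin{equation}\label{eq:swap}
z_{\bi}^\alpha z_{\bj}^\beta=(-1)^{m_\alpha m_\beta}z_{\bj}^\beta z_{\bi}^\alpha .
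\end{equation}

\begin{definition}[\cite{FLP}]
The algebra $\sQSym$ has as a basis the \textbf{monomial quasisymmetric functions in superspace}
\[
M_\alpha=\sum_{i_1<\cdots<i_l}z_{\bi}^\alpha,\qquad M_\emptyset=1.
\]
An element $F$ has \textbf{fermionic degree} $m_F$ if it is a linear combination of the $M_\alpha$ with $m_\alpha=m_F$.
\end{definition}

The counit of $\sQSym$ is the constant term, and its coproduct is $\Delta(M_\alpha)=\sum_{k=0}^l M_{(\alpha_1,\ldots,\alpha_k)}\otimes M_{(\alpha_{k+1},\ldots,\alpha_l)}$ \cite[Section 5]{FLP}. By definition, the \textbf{antipode} is therefore the linear map $S$ such that $S(1)=1$ and
\begin{equation}\label{eq:defS}
\sum_{k=0}^{l}S(M_{(\alpha_1,\ldots,\alpha_k)})\,M_{(\alpha_{k+1},\ldots,\alpha_l)}=0\qquad(l\geq1).
\end{equation}
These relations determine the series $S(M_\alpha)$, which is the term $k=l$. We will use no other property of $S$.

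\subsection{Two operations}
The \textbf{concatenation} and \textbf{near concatenation} of $\alpha=(\alpha_1,\ldots,\alpha_l)$ and $\beta=(\beta_1,\ldots,\beta_r)$ are
\[
\alpha\cdot\beta=(\alpha_1,\ldots,\alpha_l,\beta_1,\ldots,\beta_r),\qquad
\alpha\odot\beta=(\alpha_1,\ldots,\alpha_{l-1},\alpha_l+\beta_1,\beta_2,\ldots,\beta_r).
\]
The latter is defined when $l,r\geq1$ and $\alpha_l,\beta_1$ are not both dotted.

\begin{definition}[\cite{FGLP}]
The bilinear operations $\bullet$ and $\odot$ on $\sQSym$ are given by
\[
M_\alpha\bullet M_\beta=M_{\alpha\cdot\beta},\qquad M_\alpha\odot M_\beta=M_{\alpha\odot\beta},
\]
with $M_\alpha\odot M_\beta=0$ when $\alpha\odot\beta$ is not defined.
\end{definition}

In particular $1\odot F=F\odot1=0$. This convention is left implicit in \cite{FGLP}; it is the only one for which \eqref{eq:main1} below holds when a factor is constant.

\section{Antipode}\label{sec:antipode}

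We first describe the antipode and the two operations in terms of the variables. The first description is an equivalent form of \cite[Proposition 5.10]{FLP}.

\begin{proposition}\label{prop:S}
For every dotted composition $\alpha=(\alpha_1,\ldots,\alpha_l)$,
\[
S(M_\alpha)=(-1)^l\sum_{i_1\geq\cdots\geq i_l}z_{\bi}^\alpha .
\]
\end{proposition}

\begin{proof}
The right-hand side is $1$ when $l=0$, so it suffices to check that it satisfies \eqref{eq:defS}. Let $T_0=T_{l+1}=0$ and
\[
T_k=\sum_{i_1\geq\cdots\geq i_k<i_{k+1}<\cdots<i_l}z_{\bi}^\alpha\qquad(1\leq k\leq l).
\]
For $0<k<l$, separating the terms with $i_k<i_{k+1}$ from those with $i_k\geq i_{k+1}$ gives
\[
\Bigl(\sum_{i_1\geq\cdots\geq i_k}z_{i_1}^{\alpha_1}\cdots z_{i_k}^{\alpha_k}\Bigr)M_{(\alpha_{k+1},\ldots,\alpha_l)}=T_k+T_{k+1}.
\]
For $k=0$ and $k=l$, the same equality is the definition of $T_1$ and of $T_l$. Finally, $\sum_{k=0}^l(-1)^k(T_k+T_{k+1})=0$.
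\end{proof}

For a nonconstant monomial $u$, let $\min u$ and $\max u$ be the least and the greatest $i$ such that $x_i$ or $\theta_i$ occurs in $u$.

\begin{proposition}\label{prop:ops}
Let $F,G\in\sQSym$ have no constant term, and expand them into monomials as $F=\sum_uf_uu$ and $G=\sum_vg_vv$. Then
\[
F\bullet G=\sum_{\max u<\min v}f_ug_v\,uv,\qquad F\odot G=\sum_{\max u=\min v}f_ug_v\,uv .
\]
\end{proposition}

\begin{proof}
Both sides are bilinear, so let $F=M_\alpha$ and $G=M_\beta$. The first sum is that of $z_{\bi}^\alpha z_{\bj}^\beta$ over $i_1<\cdots<i_l<j_1<\cdots<j_r$, which is $M_{\alpha\cdot\beta}$. The second runs over $i_1<\cdots<i_l=j_1<\cdots<j_r$, and is $M_\alpha\odot M_\beta$ by \eqref{eq:merge}.
\end{proof}

The compatibility theorem can now be read off.

\begin{theorem}[{\cite[Theorem 5.3]{FGLP}}]\label{thm:main}
If $F,G\in\sQSym$ have fermionic degrees $m_F$ and $m_G$, then
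\begin{align}
S(F\bullet G)&=(-1)^{m_Fm_G}\bigl(S(G)\bullet S(F)+S(G)\odot S(F)\bigr),\label{eq:main1}\\
S(F\odot G)&=(-1)^{m_Fm_G-1}\,S(G)\odot S(F).\label{eq:main2}
\end{align}
\end{theorem}

\begin{proof}
By bilinearity, let $F=M_\alpha$ and $G=M_\beta$, where $\alpha$ and $\beta$ have lengths $l$ and $r$. Both identities are trivial if $F=1$ or $G=1$, so assume that $l,r\geq1$. In the sums below, $\bi$ and $\bj$ run over the weakly decreasing sequences of lengths $l$ and $r$. Proposition~\ref{prop:S} and \eqref{eq:merge} give
\[
S(F\bullet G)=(-1)^{l+r}\sum_{i_l\geq j_1}z_{\bi}^\alpha z_{\bj}^\beta,
\qquad
S(F\odot G)=(-1)^{l+r-1}\sum_{i_l=j_1}z_{\bi}^\alpha z_{\bj}^\beta
\]
(the second equality reads $0=0$ if $\alpha_l$ and $\beta_1$ are both dotted). A nonzero $z_{\bj}^\beta$ has greatest index $j_1$, and a nonzero $z_{\bi}^\alpha$ has least index $i_l$. Hence Propositions~\ref{prop:S} and~\ref{prop:ops} give
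\[
S(G)\bullet S(F)=(-1)^{l+r}\sum_{i_l>j_1}z_{\bj}^\beta z_{\bi}^\alpha,
\qquad
S(G)\odot S(F)=(-1)^{l+r}\sum_{i_l=j_1}z_{\bj}^\beta z_{\bi}^\alpha .
\]
Comparing the two displays by means of \eqref{eq:swap} proves both identities.
\end{proof}

\begin{example}
Let $F=M_{(\dot1,2)}$ and $G=M_{(\dot0)}$, so that $S(F)=M_{(2,\dot1)}+M_{(\dot3)}$ and $S(G)=-M_{(\dot0)}$. We have
\[
S(F\bullet G)=-\sum_{i\geq j\geq k}(\theta_ix_i)\,x_j^2\,\theta_k=\sum_{k\leq j\leq i}\theta_k\,x_j^2\,(\theta_ix_i).
\]
The terms with $k<j$ add up to $M_{(\dot0,2,\dot1)}+M_{(\dot0,\dot3)}=-S(G)\bullet S(F)$, and those with $k=j$ to $M_{(\dot2,\dot1)}=-S(G)\odot S(F)$.
\end{example}

\section{Antipode of fundamentals}\label{sec:fund}

Write $\beta\preccurlyeq\gamma$ if $\beta$ is obtained by replacing each non-dotted part of $\gamma$ by an ordinary composition of that part. The \textbf{fundamental quasisymmetric function in superspace} indexed by $\gamma$ is $L_\gamma=\sum_{\beta\preccurlyeq\gamma}M_\beta$.

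A \textbf{column} is a dotted composition with no non-dotted part other than $1$. Splitting the non-dotted parts of $\gamma$ into $1$'s produces a column $c=(c_1,\ldots,c_N)$. Call a position $k<N$ \textbf{inner} if $c_k$ and $c_{k+1}$ come from the same part of $\gamma$. Choosing $\beta\preccurlyeq\gamma$ amounts to choosing the inner positions at which to cut, so
\begin{equation}\label{eq:L}
L_\gamma=\sum_{\substack{i_1\leq\cdots\leq i_N\\ i_k<i_{k+1}\text{ unless $k$ is inner}}}z_{\bi}^{c}.
\end{equation}

\begin{corollary}[{\cite[Proposition 5.2 and Corollary 5.4]{FGLP}}]\label{cor:L}
Let $\alpha$ and $\beta$ be nonempty dotted compositions. Then $L_{\alpha\cdot\beta}=L_\alpha\bullet L_\beta$. If neither the last part of $\alpha$ nor the first part of $\beta$ is dotted, then also
\[
L_{\alpha\odot\beta}=L_\alpha\bullet L_\beta+L_\alpha\odot L_\beta
\qquad\text{and}\qquad
S(L_{\alpha\odot\beta})=(-1)^{m_\alpha m_\beta}S(L_\beta)\bullet S(L_\alpha).
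\]
\end{corollary}

\begin{proof}
The position at which the columns of $\alpha$ and $\beta$ meet is inner for $\alpha\odot\beta$ but not for $\alpha\cdot\beta$. The first two formulas thus follow from \eqref{eq:L} and Proposition~\ref{prop:ops}. For the third, add \eqref{eq:main1} and \eqref{eq:main2}.
\end{proof}

Cutting $c$ at all inner positions expresses $\gamma$ as a near concatenation of columns, joined at non-dotted parts. Corollary~\ref{cor:L} therefore reduces the expansion of $S(L_\gamma)$ in fundamentals to the case of a column. Write $\beta\trianglerighteq\alpha$ if $\beta$ is obtained from $\alpha$ by a possibly empty sequence of additions of two adjacent parts, not both dotted, and let $\rev(\alpha)=(\alpha_l,\ldots,\alpha_1)$.

\begin{proposition}[{\cite[Proposition 5.5]{FGLP}}]
If $\alpha$ is a column of length $l$, then
\[
S(L_\alpha)=(-1)^{l+\binom{m_\alpha}{2}}\sum_\beta L_\beta,
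\]
where $\beta$ runs over the dotted compositions $\beta\trianglerighteq\rev(\alpha)$ having no two adjacent non-dotted parts.
\end{proposition}

\begin{proof}
Here $L_\alpha=M_\alpha$, and reversing the factors in Proposition~\ref{prop:S} gives
\[
S(L_\alpha)=(-1)^{l+\binom{m_\alpha}{2}}\sum_{i_1\leq\cdots\leq i_l}z_{\bi}^{\rev(\alpha)} .
\]
In a nonzero term the dotted parts have distinct indices. Add to each dotted part the $1$'s that share its index, and add up each maximal run of remaining $1$'s. This yields one of the $\beta$ in the statement, and each such $\beta$ comes from exactly one grouping of the parts of $\rev(\alpha)$. The terms yielding $\beta$ are those whose indices are constant on each dotted group, weakly increasing on each run, and strictly increasing from one group to the next. By \eqref{eq:L}, their sum is $L_\beta$.
\end{proof}

\begin{example}
Since $(2,\dot0)=(1)\odot(1,\dot0)$, we have
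\[
S(L_{(2,\dot0)})=\bigl(L_{(\dot0,1)}+L_{(\dot1)}\bigr)\bullet\bigl(-L_{(1)}\bigr)=-L_{(\dot0,1,1)}-L_{(\dot1,1)}.
\]
\end{example}

\section{Products of fundamentals}\label{sec:prod}

A \textbf{dotted permutation} is a word whose letters are integers or dotted parts, the non-dotted letters being distinct. We call such a word $b$ a \textbf{block} if it is a single dotted letter or an increasing, possibly empty, word of non-dotted letters. Its \textbf{weight} $\wt(b)$ is the dotted letter in the first case and the length of $b$ in the second. The weights of the maximal nonempty blocks of a dotted permutation $w$ form a dotted composition $\comp(w)$. Taking weights is a bijection from the factorizations of $w$ into nonempty blocks to the $\beta\preccurlyeq\comp(w)$. Hence
\begin{equation}\label{eq:blocks}
L_{\comp(w)}=\sum_{w=b_1b_2\cdots}z_1^{\wt(b_1)}z_2^{\wt(b_2)}\cdots,
\end{equation}
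summed over the factorizations of $w$ into an infinite sequence of blocks, almost all empty.

Given $\alpha$ and $\beta$, choose dotted permutations $u$ and $v$ with $\comp(u)=\alpha$ and $\comp(v)=\beta$, such that the non-dotted letters of $u$ are smaller than those of $v$. Label the columns of a grid by $u$, from left to right, and its rows by $v$, from bottom to top. A \textbf{fundamental path} $P$ \cite{FGLP} goes from the southwest corner to the northeast corner by steps of the following kinds, each of which records a letter:
\begin{itemize}
\item a horizontal or vertical unit step, which records the label of the column or row that it crosses;
\item a diagonal step across one column labeled $\dot a$ and $k\geq1$ rows with increasing non-dotted labels, or the same with rows and columns exchanged, which records the dotted letter $\dot a+k$.
\end{itemize}
Let $\Pi(P)$ be the recorded word, and let $\sign(P)=(-1)^d$, where $d$ is the number of cells below $P$ whose two labels are dotted.

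\begin{proposition}[{\cite[Proposition 4.6]{FGLP}}]
Summing over all fundamental paths, we have
\[
L_\alpha L_\beta=\sum_P\sign(P)\,L_{\comp(\Pi(P))}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:blocks}, the terms of $L_\alpha L_\beta$ are indexed by pairs of factorizations $u=u_1u_2\cdots$ and $v=v_1v_2\cdots$ into blocks. Such a pair contributes
\begin{equation}\label{eq:term}
(-1)^e\bigl(z_1^{\wt(u_1)}z_1^{\wt(v_1)}\bigr)\bigl(z_2^{\wt(u_2)}z_2^{\wt(v_2)}\bigr)\cdots,
\end{equation}
where $e$ counts the pairs $j<i$ with $v_j$ and $u_i$ dotted. By \eqref{eq:merge}, we may discard the terms in which $u_i$ and $v_i$ are both dotted for some $i$.

The rectangle with columns $u_i$ and rows $v_i$ is then crossed by exactly one sequence of steps that records a block $b_i$. This is a single step if $u_i$ or $v_i$ is dotted, and otherwise consists of all the horizontal steps followed by all the vertical ones. Joining these pieces gives a fundamental path $P$ with a factorization $\Pi(P)=b_1b_2\cdots$. Conversely, any piece of a fundamental path that records a block crosses a rectangle whose column labels and row labels form two blocks, not both dotted. So every path with a factorization of its word into blocks arises exactly once.

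The cells below $P$ with two dotted labels are those counted by $e$, and $\wt(b_i)=\wt(u_i)+\wt(v_i)$. Thus \eqref{eq:term} equals $\sign(P)\,z_1^{\wt(b_1)}z_2^{\wt(b_2)}\cdots$, and the result follows from \eqref{eq:blocks} applied to $\Pi(P)$.
\end{proof}

\end{document}
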